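# ALGEBRAIC INDEPENDENCE OF VALUES OF LERCH'S TRANSCENDENT AND THE CLASSIFICATION OF BBP FORMULAS FOR SOME CLASSICAL CONSTANTS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that if an integer $b\ge5$ is not a perfect power and $r>0$ is rational, then the numbers $1-\zeta b^r$, where $\zeta$ runs over all roots of unity, are multiplicatively independent. Combining this and its analogs for $b=2,3$ with the recently announced period theorem for mixed Tate motives, we obtain two results. First, if $|B|$ is not a power of 2 or 3, the Lerch values $\Phi(1/B,s,u)$, for all positive integers $s$ and all rational $u\in(0,1]$, are algebraically independent. Second, we find every Bailey-Borwein-Plouffe (BBP) sum, of any degree and in any integer base, that lies in the field generated by roots of unity, $\pi$, and the Dirichlet $L$-values at integers $n\ge2$. In particular, $\zeta(n)$ has a BBP formula if and only if $n\le5$, and $\pi$ has no decimal BBP formula.

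## Contents

1. Introduction
2. The Lerch Transcendent and Periods
3. Multiplicative Relations
4. Algebraic Independence
5. BBP Formulas

## 1. INTRODUCTION

Guillera and Sondow [11] evaluated a family of double integrals in terms of the Lerch transcendent $\Phi(z,s,u)$. At a few points, such as $z=1/2$ and $z=1/3$, identities of Euler, Landen, Ramanujan, and Bailey, Borwein, and Plouffe turn these integrals into classical constants. We ask when this can happen if $z$ is the reciprocal of an integer.

Our first answer is that it requires a power of 2 or 3. In every other base, the values of $\Phi$ at positive integers $s$ and rational $u\in(0,1]$ are algebraically independent over a field containing $\pi$ and all $L(n,\chi)$, $n\ge2$ (Theorem 4.1 and Example 4.1).

Our second answer concerns rational combinations of these values, which are the BBP sums. Bailey, Borwein, and Plouffe [2] found binary formulas for $\pi$ and $\pi^2$, and raised the problem of base 10. Broadhurst [6] found binary formulas for Catalan's constant $G$, $\pi^3$, $\zeta(3)$, $\pi^4$, and $\zeta(5)$; many more formulas are collected in [1]. In the negative direction, Borwein, Borwein, and Galway [5] used primitive prime divisors to exclude non-binary formulas for $\pi$ of Machin's arctangent type. We show that the BBP sums in the field just mentioned form a $\mathbf Q$-vector space of dimension 14 for powers of 2, dimension 4 for powers of 3, and dimension 1 otherwise (Theorem 5.1). Thus $\zeta(7)$, $\beta(4)$, $\pi^5$, and $G/\pi$ have no BBP formula in any base (Corollary 5.1 and Example 5.1).

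Both answers depend on the period theorem for mixed Tate motives, announced in the December 2026 preprints [14] and [9]. We quote it as Theorem 2.1 and do not reprove it. It reduces our questions to multiplicative ones, by the ladder principle of Lewin and Zagier (see [16]).

The main work, which is unconditional, is to settle those multiplicative questions for all roots of unity at once (Proposition 3.1 and Theorem 3.1). The result is an analog for radicals of Bass's theorem on cyclotomic units [4]. The tools are primitive prime divisors, as in [5], a maximum principle at the infinite places, and Kummer's logarithmic derivative at a prime dividing the base.

We obtain nothing on the constants of Euler, Somos, and Glaisher-Kinkelin, which also occur in [11] but are not known to be periods.

## 2. The Lerch Transcendent and Periods

For $|z|<1$ and $u>0$, put $\Phi(z,s,u)=\sum_{k\ge0}z^k(k+u)^{-s}$. Throughout, $s$ is a positive integer. By [11, Theorem 3.1],

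$$\int_0^1\!\!\int_0^1\frac{(xy)^{u-1}}{1-xyz}(-\ln xy)^{s-2}\,dx\,dy=(s-1)!\,\Phi(z,s,u).\tag{1}$$

Let $\mu$ be the group of all roots of unity, and $\mu_q$ the group of $q$th roots. Comparing power series gives, for $1\le j\le q$,

$$\Phi(z,s,j/q)=q^{s-1}\sum_{w^q=z}w^{-j}\operatorname{Li}_s(w),\tag{2}$$

$$\operatorname{Li}_s(w^q)=q^{s-1}\sum_{\eta\in\mu_q}\operatorname{Li}_s(\eta w).\tag{3}$$

Give weight 1 to $\pi i$ and to logarithms of algebraic numbers. Give weight $s$ to $\operatorname{Li}_s(\theta)$, where $\theta$ is algebraic with $0<|\theta|<1$, or $\theta\in\mu$ and $s\ge2$. Let $\mathcal P_n$ be the $\mathbf Q$-span of the monomials of weight $n$ in these numbers, and $\mathcal P$ the $\overline{\mathbf Q}$-algebra they generate. With $\mathbf Q^{\rm ab}=\mathbf Q(\mu)$, set

$$\mathcal Z=\mathbf Q^{\rm ab}\bigl(\pi,\ \operatorname{Li}_n(\zeta):n\ge2,\ \zeta\in\mu\bigr).$$

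This field contains every Dirichlet $L$-value $L(n,\chi)$ with $n\ge2$.

**Theorem 2.1** (announced; OpenAI [14], Goel [9]). *Let $K\subset\mathbf C$ be a number field, and $\mathcal P^{\mathfrak m}(K)$ the $\mathbf Q$-algebra of motivic periods of mixed Tate motives over $K$. Then the period map $\overline{\mathbf Q}\otimes\mathcal P^{\mathfrak m}(K)\to\mathbf C$ is injective.*

We use it only through the following standard consequence.

**Lemma 2.1.** (a) *The map $\bigoplus_n\overline{\mathbf Q}\otimes\mathcal P_n\to\mathcal P$ is bijective.*

(b) *For each homomorphism $v:\overline{\mathbf Q}^\times\to\mathbf Q$, there is a $\overline{\mathbf Q}$-linear derivation $\partial_v$ of $\mathcal P$ that lowers weight by one, vanishes on the generators of $\mathcal Z$, and satisfies*

$$\partial_v\ln\alpha=v(\alpha),\qquad \partial_v\operatorname{Li}_s(\theta)=v(\theta)\operatorname{Li}_{s-1}(\theta)\quad(s\ge2,\ |\theta|<1).$$

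*Proof.* The generators are periods of homogeneous elements of the graded algebra $\mathcal P^{\mathfrak m}(K)$, for large $K$. The coaction of the unipotent motivic Galois group fixes $(2\pi i)^{\mathfrak m}$, sends $\ln^{\mathfrak m}\alpha$ to $\ln^{\mathfrak m}\alpha\otimes1+1\otimes\ln^{\mathfrak u}\alpha$, and sends $\operatorname{Li}_s^{\mathfrak m}(\theta)$ to

$$\sum_{k=0}^{s-1}\operatorname{Li}^{\mathfrak m}_{s-k}(\theta)\otimes\frac{(\ln^{\mathfrak u}\theta)^k}{k!}+1\otimes\operatorname{Li}^{\mathfrak u}_s(\theta)$$

(see [7], [8], [10]). The weight-one part of the second factor is $K^\times\otimes\mathbf Q$. Projecting onto it and applying $v$ gives a derivation. Theorem 2.1 transfers the grading and the derivation to $\mathcal P$. □

By (a), each $\tau\in\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q)$ extends to an automorphism of $\mathcal P$ fixing every $\mathcal P_n$ pointwise. Both $\tau$ and $\partial_v$ extend to the fraction field. The field $\mathcal Z$ is killed by every $\partial_v$ and fixed by $\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q^{\rm ab})$.

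**Example 2.1.** Let $\chi_D$ be the quadratic character of discriminant $D$. Then $\tau$ fixes $\zeta(n)$. It multiplies $\pi$ and $\beta(n)=L(n,\chi_{-4})$ by $\chi_{-4}(\tau)$, and it multiplies $L(2,\chi_{-3})$ by $\chi_{-3}(\tau)$.

## 3. Multiplicative Relations

This section does not use Theorem 2.1. From now on, $b\ge2$ is an integer that is not a perfect power, $\rho=\sqrt b$, $A=\rho\mu$, and $\zeta_n=e^{2\pi i/n}$. We write $\Phi_k$, with a subscript, for the $k$th cyclotomic polynomial, and $\varphi$ for Euler's totient.

The *level* of $a\in A$ is the order $k$ of $a^2/b$. There are $2\varphi(k)$ elements of level $k$, and the product of $a-1$ over them is $\pm\Phi_k(b)$. They form one Galois orbit unless $a\in\mathbf Q(\mu_k)$. In that case they form two, and we call the level *split*.

Let $N(a)$ be the absolute value of the norm of $a-1$ from $\mathbf Q(a)$, and $N^*(a)$ its largest divisor prime to $2k$. The prime factors of $N^*(a)$ are the *primitive primes* of $a$; they are congruent to 1 modulo $k$. For $k\ge3$ it is classical that $N(a)/N^*(a)$ is 1 or the largest prime factor $P$ of $k$. The second case requires that $P\nmid b$ and that $k$ be a power of $P$ times the order of $b$ modulo $P$.

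If $a-1$ and $a'-1$ both have positive $p$-adic valuation, then $a'/a$ has $p$-power order. Hence different orbits have no primitive prime in common.

**Lemma 3.1.** *Let $a\in A$ have level $k\ge3$.*

(a) *If $b\ge5$, then $N^*(a)\ge10k$ for odd $k$ and $N^*(a)\ge5k$ for even $k$, except when $(b,k,N^*(a))$ is one of*

$$\begin{gathered}(5,4,13),\ (5,5,11),\ (5,6,7),\ (6,12,13),\\ (7,3,19),\ (12,6,7),\ (12,6,19),\ (18,4,13).\end{gathered}\tag{4}$$

(b) *If $b=2$, then $N^*(a)>1$ unless $a$ is conjugate to $1+i$, $i\sqrt2\,\zeta_3$, $(-1+i)\zeta_3$, or $(-1+i)\zeta_5$. If $b=3$, then $N^*(a)>1$ unless $a$ is conjugate to $\sqrt3\,\zeta_{12}$.*

*Proof.* Write $N=N(a)$ and $N^*=N^*(a)$. Suppose first that the level is not split, so that $N=\Phi_k(b)$. Then (b) is Zsigmondy's theorem [17].

For (a), put $f=\varphi(k)$, so that $N\ge(b-1)^f$. If $f\ge6$, then $k\le f^2$, $P\le f+1$, and $4^f\ge10f^2(f+1)$. For $k=8,10,12$ we have $4^4\ge5kP$. For $k=5$ we have $b\ge6$ and $5^4\ge250$. For $k=3,4,6$ the bound $N^*\ge\Phi_k(b)/P$ suffices when $b\ge10$, and $b=5,6,7$ are checked directly.

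Now let the level be split, and let $b_0$ be the squarefree part of $b$. Put $k_0=b_0$ if $b_0\equiv1\pmod4$, and $k_0=2b_0$ otherwise. Comparing conductors shows that $k=k_0n$ with $n$ odd (see [15]).

Write $n=n'n''$, where $n'$ is the largest divisor prime to $k_0$, and put $h=n''\varphi(n')\ge\varphi(n)$. The norm of $a-1$ to $\mathbf Q(\mu_{k_0})$ is $\pm\Phi_{n'}(\alpha)$, where all conjugates of $\alpha$ have modulus $\rho^{n''}$. The Möbius product for $\Phi_{n'}$ gives

$$N\ge(\kappa\rho^h)^{\varphi(k_0)},\qquad \kappa=\prod_{d\text{ odd}}(1-\rho^{-d}).\tag{5}$$

Here $\kappa$ exceeds $1/8$, $3/10$, $2/5$, and $1/2$ for $b=2$, $b=3$, $b=5$, and $b\ge6$, respectively.

For $b=2$, inequality (5) gives $N>2^h/64>h+1\ge P$ when $h\ge10$. For the remaining $n=1,3,5,7,9,15$, the two orbits have norms

$$(1,5),\quad(1,13),\quad(5,41),\quad(29,113),\quad(37,109),\quad(61,1321).$$

For $b=3$ we get $N>0.09\cdot3^h>h+1\ge P$ when $h\ge4$. If $n=3$, then $N>1$ and $3\nmid N$. If $n=1$, the norms are 1 and 7. This proves (b).

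For (a) we need $N^*\ge10b_0n$. If $n=1$, then $N^*=N\ge(\rho-1)^{\varphi(k_0)}$. This suffices when $b_0\ge10$, since then $\varphi(k_0)\ge8$. For $b_0=2,3,5,6,7$ it suffices when $b\ge50,48,20,24,28$, respectively. The remaining bases $b=18,12,5,6,7$ give the pairs

$$(13,25),\quad(7,19),\quad(11,71),\quad(13,97),\quad(113,911).$$

If $n\ge3$ and $P\mid N$, then $P\mid n$ and $P\ge5$. Since $n^2\le3^{\varphi(n)-1}$ for odd $n\ge5$, we have $nN/N^*\le3^{h-1}$ for all odd $n\ge3$. So it suffices that

$$(\kappa\rho^h)^{\varphi(k_0)}\ge10b_0\,3^{h-1}.$$

This inequality persists as $h$ increases. For $b\ge6$ it holds at the least possible $h$, which is 3 if $3\mid b_0$ and 2 otherwise. For $b=5$ it holds at $h=4$, leaving only $k=15$, where the norms are 181 and 1741. □

Fix $m\ge1$ and put $x=\rho^{1/m}$. A *relation of index $m$* is a nonzero, finitely supported family $(c_t)_{t\in x\mu}$ of algebraic numbers such that

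$$\sum_tc_t\otimes(t-1)=0\quad\text{in }\overline{\mathbf Q}\otimes_{\mathbf Z}\overline{\mathbf Q}^\times.$$

Every relation is a linear combination of integer ones, and replacing each $t$ by $\sigma t$, for a Galois automorphism $\sigma$, carries relations to relations.

A real radical in $\mathbf Q^{\rm ab}$ has rational square. Thus $x$ has degree $m$ over $\mathbf Q^{\rm ab}$, and $\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q^{\rm ab})$ acts on $x\mu$ through all of $\mu_m$. So if a relation of index $m$ exists, there is one with coefficients in $\mathbf Q(\mu_m)$ and

$$c_{\eta t}=\eta^{-j}c_t\qquad(\eta\in\mu_m)\tag{6}$$

for some $j$. If $g=\gcd(j,m)>1$, the identity $\prod_{\eta\in\mu_g}(1-\eta t)=1-t^g$ yields a relation of index $m/g$. We may therefore restrict attention to *reduced* relations, those as in (6) with $\gcd(j,m)=1$. For such a relation, put

$$S=\{t^m:c_t\ne0\}\subset A.$$

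**Lemma 3.2.** *Let $a\in S$ have level $k$, and let $p$ be a primitive prime of $a$ with $p^e\,\|\,N(a)$. If no element of $S$ has level $kp^i$ with $i\ge1$, then $p^e\mid m$.*

*Proof.* Embed $\overline{\mathbf Q}$ in $\overline{\mathbf Q}_p$ so that $v(a-1)>0$, where $v(p)=1$. No other element of $S$, and no other conjugate of $a$, has this property. Hence $v(a-1)=e$.

Suppose $v(m)<e$. Then $t_0=\exp(m^{-1}\log a)$ is an $m$th root of $a$ with $v(t_0-1)=e-v(m)\ge1$. Applying $v$ to the relation gives

$$\sum_{\eta\in\mu_m}\eta^{-j}v(\eta t_0-1)=0.$$

For $\eta\ne1$, the valuation is $1/\varphi(p^i)$ if $\eta$ has order $p^i$, and is zero otherwise. So the sum equals $e$ if $p\nmid m$, and $e-v(m)-1/(p-1)$ if $p\mid m$. Both are positive, since $p$ is odd. This is a contradiction. □

**Proposition 3.1.** *For $b\ge5$ there is no relation of index 1. For $b=2$ every such relation is supported on the conjugates of*

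$$\sqrt2,\quad i\sqrt2,\quad i\sqrt2\,\zeta_3,\quad 1+i,\quad -1+i,\quad(-1+i)\zeta_3,\quad(-1+i)\zeta_5,\tag{7}$$

*and for $b=3$ on the conjugates of*

$$\sqrt3,\quad i\sqrt3,\quad\sqrt3\,\zeta_{12}.\tag{8}$$

*Proof.* It suffices to treat integer relations, which are reduced. The levels in (7) are $1,2,6,4,4,12,20$, and those in (8) are $1,2,6$.

Let $b=2$ or 3, and let $a\in S$ have the largest level $k$ among elements outside the listed orbits. By Lemma 3.1 it has a primitive prime $p$, and by Lemma 3.2 some listed level is $kp^i$ with $i\ge1$. Then $k\in\{2,4\}$ if $b=2$, and $k=2$ if $b=3$. But all elements of these levels lie in the listed orbits.

For $b\ge5$ the same lemmas show that $S$ has only levels 1 and 2, and no primitive primes. Since $b-1$ and $b+1$ are not both powers of 2, we have $S\subset\{a,-a\}$ with $a^2=\pm b$. By Galois symmetry, $a^2-1$ or $(a-1)/(a+1)$ is a root of unity. The first is not. The second is a quadratic number, either real and different from $\pm1$, or with real part $(b-1)/(b+1)\in(1/2,1)$. So it is not one either. □

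For the next two lemmas, take a reduced relation with $m\ge2$. Let $\Lambda$ be the least common multiple of the orders of $a/\rho$ for $a\in S$, and let $\Lambda_0$ be its largest divisor prime to $m$. The function

$$F(n)=\sum_tc_t(t/x)^n\qquad(n\in\mathbf Z)$$

is not identically zero, has period $m\Lambda$, and vanishes unless $n\equiv j\pmod m$. Every $n$ prime to $m$ is congruent modulo $m\Lambda$ to $ud$, where $u$ is a unit and $d=\gcd(n,\Lambda_0)$. Put $M=\max_n|F(n)|$.

**Lemma 3.3.** *Let $b\ge5$, $1\le d\le m/2$, and $\gcd(u,m\Lambda)=1$. Then*

$$|F(ud)|\le\varepsilon(d/m)M,\qquad \varepsilon(y)=y\left(1+\frac{5^y}{1-y}\right)\ln\frac{\sqrt5}{\sqrt5-1}.$$

*In particular, $m<\frac52\Lambda_0$.*

*Proof.* Choose $\sigma$ acting on $\mu_{m\Lambda}$ as the $u$th power, and write $\sigma x=\eta x$. We have $\sum c_t\ln|\sigma t-1|=0$ and $\sum c_t=0$. Expanding the logarithm gives

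$$\sum_{n\ne0}\eta^nF(un)\frac{x^{-|n|}}{|n|}=0.$$

If $F(ud)\ne0$, only terms with $n\equiv d\pmod m$ occur. With $y=d/m$, it follows that

$$|F(ud)|\le M\sum_{i\ge1}\left(\frac{y\rho^{-i}}{i+y}+\frac{y\rho^{2y-i}}{i-y}\right)\le\varepsilon(y)M,$$

because $i-y\ge(1-y)i$ and $\rho\ge\sqrt5$. Now $\varepsilon$ is increasing, $\varepsilon(2/5)<0.99$, and $M$ is attained at some $ud$ with $d\mid\Lambda_0$. Hence $\Lambda_0>2m/5$. □

**Lemma 3.4.** *Let $\ell$ be an odd prime factor of $b$, and suppose that no quotient of two distinct elements of $S$ has $\ell$-power order. Let $\Lambda_1$ be the largest divisor of $\Lambda_0$ prime to $\ell$, and put $\nu=\operatorname{lcm}(12,2m,m\Lambda)$. Then $\Lambda_1\ge m$. If $\rho\notin\mathbf Q(\mu_\nu)$, then $\Lambda_1\ge2m$.*

*Proof.* Put $K=\mathbf Q(\mu_\nu)$. The minimal polynomial of $x$ over $K$ is $X^g-\gamma$, where $(g,\gamma)$ is $(m,\rho)$ if $\rho\in K$ and $(2m,b)$ otherwise. We must show that $\Lambda_1\ge g$.

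Let $O$ be the local ring of $K$ at a prime $\mathfrak l$ above $\ell$. Scale the relation so that all $c_t$ lie in $O$ and one is a unit. The ring $O[x]$ is local, and each $t-1$ in the relation is a unit in it. The operator $X\,d/dX$ induces an $O$-linear derivation from $O[x]$ to $O[x]/(m\gamma)$.

Since $K(x)\cap\mathbf Q^{\rm ab}=K(\rho)$ and $12\mid\nu$, the square of every root of unity in $K(x)$ lies in $O$. The logarithmic derivative therefore vanishes on every integer relation supported on $x\mu_\nu$. These relations form a saturated lattice, so ours is an $O$-linear combination of them. Hence

$$\sum_tc_t\frac{t}{1-t}=\frac1{1-x^\nu}\sum_{n=1}^{\nu}F(n)x^n\in m\gamma\,O[x].$$

By (6), $H=F/m$ takes values in $O$. As $O[x]/(\gamma)=(O/\gamma)[X]/(X^g)$, we get $H(n)\in\mathfrak l$ for $0<n<g$. Applying this to the conjugate relations, with the same coefficients, gives

$$H(un)\in\mathfrak l\qquad(0<n<g,\ \gcd(u,\nu)=1).\tag{9}$$

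On the other hand, $H(j+mi)=\sum_{a\in S}c'_a(a/\rho)^i$, with all $c'_a\in O$ and one of them a unit. The $a/\rho$ are distinct modulo $\mathfrak l$, so $H$ is not identically zero modulo $\mathfrak l$. Its reduction has period dividing $m$ times the prime-to-$\ell$ part of $\Lambda$. Thus $H(ud)\notin\mathfrak l$ for some unit $u$ and some $d\mid\Lambda_1$. By (9), $d\ge g$. □

**Theorem 3.1.** *If $b\ge5$ is not a perfect power and $r>0$ is rational, then $b$ and the numbers $1-\zeta b^r$, for $\zeta\in\mu$, are multiplicatively independent.*

*Proof.* The numbers $1-\zeta b^r$ are prime to $b$. For suitable $m$ they are products of $1-t$ over disjoint subsets of $x\mu$. By Proposition 3.1, it therefore suffices to exclude reduced relations with $m\ge2$.

Suppose first that all levels in $S$ are at most 2, so that $\Lambda\mid4$. Lemma 3.4 applies with any odd prime factor of $b$. It forces $m=3$, $\Lambda=4$, and $\rho\in\mathbf Q(\mu_{12})$. Then $b=3y^2$ for an integer $y$, and level 2 occurs. By Lemma 3.2, the odd part of $b+1$ divides 3. So $3y^2+1$ is a power of 2 divisible by 8, which is impossible.

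Otherwise, let $k_1,k_2,\dots$ be the levels in $S$ that are maximal under divisibility, and choose any $a_i\in S$ of level $k_i$. By Lemma 3.2, $\prod N^*(a_i)$ divides $m$. Since $\Lambda\le2\prod k_i$, Lemma 3.3 gives

$$\prod_i\frac{N^*(a_i)}{k_i}<5.\tag{10}$$

Each factor with $k_i\ge3$ exceeds 1. A factor with $k_i=2$ is at least $1/2$, and occurs only when all the other $k_i$ are odd. By Lemma 3.1, every $(b,k_i,N^*(a_i))$ with $k_i\ge3$ is in (4). We take the bases in turn.

*The bases 7 and 18.* For $b=7$ we have $\Lambda\mid12$ and $19\mid m$. For $b=18$ we have $\Lambda\mid8$ and $13\mid m$. These contradict Lemma 3.4, with $\ell=7$ and $\ell=3$ respectively.

*The bases 6 and 12.* For $b=6$ we have $\Lambda\mid24$, $13\mid m$, and $m<60$. The other orbits of level dividing 12 have primitive primes $5,7,43,37,31,97$, so Lemma 3.2 excludes them. Hence $S\subset\{\sqrt6\,\zeta_{24}^{\pm1},\sqrt6\,\zeta_{24}^{\pm5}\}$. Lemma 3.4 applies with $\ell=3$ and gives $m\le8$, a contradiction.

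For $b=12$ we have $\Lambda\mid12$ and $7\le m<30$. The orbits of level dividing 6 have primitive primes $11,13,157,7,19$, so only one orbit occurs. Its two elements have a quotient of order 6. Lemma 3.4 with $\ell=3$ gives $m\le4$, a contradiction.

*The base 5, without level 5.* Here $(\Lambda,m)$ satisfies $\Lambda\mid8$ and $13\mid m$, or $\Lambda\mid12$ and $7\mid m$, or $\Lambda\mid24$ and $91\mid m$. The first bound in Lemma 3.4, with $\ell=5$, leaves only $m=7$. The second excludes it, since $\sqrt5\notin\mathbf Q(\mu_{84})$.

*The base 5, with level 5.* Now $11\mid m$, only one orbit of level 5 occurs, and (10) excludes level 4. Thus $\Lambda\mid60$ and $m<150$. If level 6 occurs, then $m=77$. If not, then $\Lambda\mid20$ and Lemma 3.3 gives $m=11$ or 33; moreover, level 2 requires $3\mid m$. So $\Lambda\mid5D$, where $(m,D)$ is $(11,2)$, $(33,4)$, or $(77,12)$. Since $D/m\le2/11$ and $\varepsilon(2/11)<0.3$,

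$$|F(n)|\le0.3M\qquad(5\nmid n).\tag{11}$$

Let $F_5$ be the contribution of level 5 to $F$. Then $F-F_5$ has period $mD$. Because only one orbit of level 5 occurs, there are constants $C_i$ and a sign $\delta$ such that

$$F_5(n)=\sum_{i=1}^4C_i\bigl(\delta\chi_5(i)\zeta_5^i\bigr)^n\qquad(n\equiv j\bmod m).$$

Take such an $n$ divisible by 5. For $1\le i\le4$, choose $n_i\equiv n$ and $n_i'\equiv n+m$ modulo $mD$, both congruent to $i$ modulo 5. Summing roots of unity and using the quadratic Gauss sum, we find

$$F(n)=\frac14\sum_iF(n_i)+\frac54F_5(n),\qquad \sum_i\chi_5(i)F(n_i')=\delta\sqrt5\,F_5(n).$$

With (11), these give $M\le0.3(1+\sqrt5)M<M$. This last contradiction proves the theorem. □

**Example 3.1.** The theorem fails for $b=2$ and $b=3$, since $\sqrt2\,\zeta_8-1$ and $\sqrt3\,\zeta_{12}-1$ are roots of unity. For $b=2$ it also fails at $r=1/3$, since $(t+1)^3(t-1)=3$ for all three cube roots $t$ of 2.

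## 4. Algebraic Independence

**Theorem 4.1.** *Let $B$ be an integer such that $|B|\ge2$ is not a power of 2 or 3. Granting Theorem 2.1, the numbers*

$$\Phi(1/B,s,u)\qquad(s=1,2,\dots;\ u\in\mathbf Q,\ 0<u\le1)$$

*are algebraically independent over $\mathcal Z(\ln|B|)$.*

*Proof.* Write $|B|=b^e$, so that $b\ge5$. Fix $q$, and let $w_1,\dots,w_q$ be the $q$th roots of $1/B$. For each $s$, formula (2) is an invertible linear substitution with algebraic coefficients. So it suffices to treat the numbers $X_{i,s}=\operatorname{Li}_s(w_i)$.

By Theorem 3.1, the numbers $b,1-w_1,\dots,1-w_q$ are multiplicatively independent. Hence there are homomorphisms $v_0,\dots,v_q:\overline{\mathbf Q}^\times\to\mathbf Q$ with

$$v_j(w_i)=\delta_{j0},\qquad v_j(1-w_i)=-\delta_{ij}.$$

Write $\partial_j=\partial_{v_j}$. Then $\partial_0X_{i,s}=X_{i,s-1}$, where $X_{i,0}=0$. For $j\ge1$ define derivations

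$$D_{j,1}=\partial_j,\qquad D_{j,n+1}=D_{j,n}\partial_0-\partial_0D_{j,n}.$$

By induction, $D_{j,n}$ kills $\overline{\mathbf Q}\mathcal Z(\ln b)$, and $D_{j,n}X_{i,s}=\delta_{ij}\delta_{ns}$. Applying these derivations to a nonzero polynomial relation of least degree shows that all its partial derivatives are zero, which is impossible. □

**Example 4.1.** By (1), the integrals

$$\int_0^1\!\!\int_0^1\frac{(xy)^{u-1}(-\ln xy)^n}{10-xy}\,dx\,dy\qquad(n=-1,0,1,\dots;\ u\in\mathbf Q\cap(0,1])$$

are algebraically independent over $\mathcal Z(\ln10)$. With 2 in place of 10, the integral with $n=0$ and $u=1$ equals $\pi^2/12-\frac12\ln^22$ [11, Example 3.4].

The linear statement for $s=1$ does not need Theorem 2.1. It shows that the "zero relations" of [1] cannot occur in degree one in base 10. (For the use of Baker's theorem on BBP sums, compare [12].)

**Corollary 4.1.** *For $B$ as in Theorem 4.1, the numbers $1$, $\pi$, $\ln|B|$, and $\Phi(1/B,1,u)$, $u\in\mathbf Q\cap(0,1]$, are linearly independent over $\overline{\mathbf Q}$, unconditionally.*

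*Proof.* By Theorem 3.1, the logarithms $\pi i$, $\ln b$, and $\ln(1-w_i)$ are linearly independent over $\mathbf Q$. Apply Baker's theorem [3, Theorem 2.1] and (2). □

## 5. BBP Formulas

A *BBP sum in base $B$*, for an integer $B$ with $|B|\ge2$, is a number

$$\sum_{k=0}^\infty R(k)B^{-k},$$

where $R\in\mathbf Q(X)$ has only rational poles, none of them a nonnegative integer. Poles of any orders are allowed, so this includes the usual sums $\sum_kB^{-k}\sum_ja_j(qk+j)^{-s}$ with rational $a_j$.

Let $V_b$ be the $\mathbf Q$-vector space of elements of $\mathcal Z$ that are BBP sums in some base $\pm b^e$. Throughout this section we grant Theorem 2.1.

**Theorem 5.1.** *If $b\ge5$, then $V_b=\mathbf Q$. A basis of $V_3$ is*

$$1,\quad\sqrt3\,\pi,\quad\zeta(2),\quad L(2,\chi_{-3}).$$

*A basis of $V_2$ is*

$$\begin{gathered}1,\quad\pi,\quad\sqrt2\,\pi,\quad\sqrt3\,\pi,\quad\sqrt5\,\pi,\quad\pi\sin\tfrac{2\pi}5,\quad\pi\sin\tfrac{4\pi}5,\\ \zeta(2),\quad G,\quad L(2,\chi_{-3}),\quad\zeta(3),\quad\pi^3,\quad\zeta(4),\quad\zeta(5).\end{gathered}$$

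What is new is that the lists are complete; we claim no novelty for the individual formulas. The proof requires two lemmas.

For a finitely supported $c:A\to\overline{\mathbf Q}$, put

$$\mathcal L_s(c)=\sum_ac_a\operatorname{Li}_s(1/a).$$

Call $c$ *rational* if $c_{\sigma a}=\sigma(c_a)$ for all $\sigma$. In that case $\mathcal L_s(c)=\sum_{n\ge1}n^{-s}\sum_ac_aa^{-n}$ is a BBP sum in a base $b^e$.

Let $E$ be the space of $c$ with $\sum c_a\otimes(1-1/a)=0$. A valuation at a prime dividing $b$ shows that then $\sum c_a=0$, so the nonzero elements of $E$ are relations of index 1. We have $E=\bigoplus_\chi E_\chi$, where $\chi$ runs over Dirichlet characters and $E_\chi$ is defined by $c_{\sigma a}=\chi(\sigma)c_a$.

Note that $\mathcal L_1(E)\subset\overline{\mathbf Q}\pi$, and that $\mathcal L_1(E_\chi)=0$ for even $\chi$. Conversely, an integer vector $c$ with $\mathcal L_1(c)\in\mathbf Q\pi i$ lies in $E$. Call $c\in E$ a *ladder of length $s$* if $\mathcal L_j(c)=0$ for $1\le j<s$, and call $\mathcal L_s(c)$ its *value*.

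**Lemma 5.1.** *Each $y\in V_b$ has the form $y_0+\sum_s\mathcal L_s(c_s)$, where $y_0\in\mathbf Q$ and $c_s$ is a rational ladder of length $s$. The component $c_s^\chi\in E_\chi$ is also a ladder of length $s$. Its value is the average over $\tau$ of $\chi(\tau)^{-1}\tau(\mathcal L_s(c_s))$.*

*Proof.* By partial fractions, $y$ is a rational number plus a rational combination of values $\Phi(1/B,s,j/q)$ with $1\le j\le q$. By (2) and (3),

$$y=y_0+\sum_s\sum_{t\in\rho^{1/q}\mu}c_{s,t}\operatorname{Li}_s(1/t),\qquad c_{s,\sigma t}=\sigma(c_{s,t}).$$

Average over $\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q^{\rm ab})$, acting as in Section 2. This fixes $y$ and makes the coefficients constant on cosets of $\mu_q$. By (3) we obtain $y=y_0+\sum\mathcal L_s(c_s)$ with $c_s$ rational.

Every $\partial_v$ kills $y$, and hence kills each homogeneous part $\mathcal L_s(c_s)$. Taking $v(\rho)=-1$ and applying $\partial_v$ repeatedly gives $\mathcal L_j(c_s)=0$ for $1\le j<s$. For every $s$ and $v$ we then have

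$$0=\partial_v\mathcal L_1(c_s)=-\sum_ac_{s,a}\,v(1-1/a),$$

so $c_s\in E$. Finally, $\tau(\mathcal L_j(c_s))=\sum_ac_{s,\tau a}\operatorname{Li}_j(1/a)$ for every $j$. Averaging against $\chi^{-1}$ gives the last two assertions. □

**Lemma 5.2.** *Each $E_\chi$ has a basis of ladders of distinct lengths whose values are, up to nonzero algebraic factors, those in the table below. In all other cases $E_\chi=0$.*

| $b$ | $\chi$ | values |
|---|---|---|
| 2 | $1$ | $\zeta(2),\ \zeta(3),\ \zeta(4),\ \zeta(5)$ |
| 2 | $\chi_{-4}$ | $\pi,\ G,\ \pi^3$ |
| 2 | $\chi_{-8}$, $\chi_{-20}$, each quartic character mod 5 | $\pi$ |
| 2 or 3 | $\chi_{-3}$ | $\pi,\ L(2,\chi_{-3})$ |
| 3 | $1$ | $\zeta(2)$ |

*Proof.* Proposition 3.1 settles $b\ge5$ and restricts the supports to (7) and (8). The orbit of $a$ carries each character of $\mathbf Q(a)$ exactly once. Ladders of distinct lengths with nonzero values are linearly independent. Write $[\theta]$ for the unit vector at $a=1/\theta$, and $\{\theta\}=[\theta]-[\bar\theta]$.

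*The characters $1$ and $\chi_{-4}$, for $b=2$.* The products of $1-1/a$ over the seven orbits in (7) are

$$\tfrac12,\quad\tfrac32,\quad\tfrac34,\quad\tfrac12,\quad\tfrac52,\quad\tfrac14,\quad\tfrac5{16}.$$

They generate a group of rank 3, so $\dim E_1=4$. The character $\chi_{-4}$ occurs on four orbits. Its vector on $\{-1\pm i\}$ is not in $E$, because $(2+i)/(2-i)\notin\mu$. So $\dim E_{\chi_{-4}}\le3$.

By [2] and [6], the seven constants in the first two rows of the table lie in $V_2$. Lemma 5.1 and Example 2.1 make them the values of four ladders in $E_1$ and three in $E_{\chi_{-4}}$. These are therefore bases.

*The character $1$, for $b=3$.* The products over the orbits in (8) are $2/3$, $4/3$, and $1/3$. So $E_1$ is spanned by the combination of orbit sums with coefficients $2,-1,-1$. With $\theta=\zeta_{12}/\sqrt3=1-\bar\theta$, its value in weight 2 is

$$\operatorname{Li}_2(\tfrac13)-\tfrac12\operatorname{Li}_2(-\tfrac13)-2\Re\operatorname{Li}_2(\theta)=\left(\frac{\pi^2}{12}-\frac{\ln^23}4\right)-\left(\frac{5\pi^2}{36}-\frac{\ln^23}4\right)=-\frac{\pi^2}{18}.$$

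Here we used (3), Euler's reflection formula, and Ramanujan's identity $\operatorname{Li}_2(\frac13)-\frac16\operatorname{Li}_2(\frac19)=\frac{\pi^2}{18}-\frac16\ln^23$ (see [11, Example 3.6]).

*The character $\chi_{-3}$.* It occurs on two orbits for each base. Let $\operatorname{Cl}(\phi)=\sum_{n\ge1}n^{-2}\sin n\phi$ and $C=\operatorname{Cl}(\pi/3)=\frac{3\sqrt3}4L(2,\chi_{-3})$. Kummer's formula (see [13]) says that, for $\theta=re^{i\phi}$ with $0<r<1$ and $\alpha=\Im\operatorname{Li}_1(\theta)$,

$$\Im\operatorname{Li}_2(\theta)=\alpha\ln r+\tfrac12\bigl[\operatorname{Cl}(2\phi)+\operatorname{Cl}(2\alpha)-\operatorname{Cl}(2\phi+2\alpha)\bigr].$$

Put $\theta_1=\zeta_{24}/\sqrt2$, $\theta_2=\zeta_{24}^7/\sqrt2$, $\theta_3=\zeta_{12}/\sqrt2$, $\theta_4=i/\sqrt3$, and $\theta_5=\zeta_{12}/\sqrt3$. At each of $\theta_1,\theta_2,\theta_3^2,\theta_4,\theta_5$ we have $\alpha=\pi/6$. Using $\operatorname{Cl}(\phi)+\operatorname{Cl}(\phi+\pi)=\frac12\operatorname{Cl}(2\phi)$, we get

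$$\Im\bigl(\operatorname{Li}_2(\theta_1)+\operatorname{Li}_2(\theta_2)\bigr)=\tfrac54C-\tfrac\pi6\ln2,\qquad \Im\operatorname{Li}_2(\theta_3^2)=\tfrac56C-\tfrac\pi6\ln2,$$

$$\Im\operatorname{Li}_2(\theta_4)=\tfrac56C-\tfrac\pi{12}\ln3,\qquad \Im\operatorname{Li}_2(\theta_5)=\tfrac23C-\tfrac\pi{12}\ln3.$$

For $b=2$, the ladders $\{\theta_1\}+\{\theta_2\}$ and $\{\theta_1\}+\{\theta_2\}-2\{\theta_3\}-2\{-\theta_3\}$ thus have values $2\pi i/3$ and $5iC/6$. For $b=3$, the ladders $\{\theta_4\}$ and $\{\theta_4\}-\{\theta_5\}$ have values $\pi i/3$ and $iC/3$.

*The character $\chi_{-8}$.* It occurs on two orbits of (7). With $\theta=i/\sqrt2$, the vector $\{\theta\}$ is not in $E$, since $(\sqrt2+i)/(\sqrt2-i)\notin\mu$. The vector $\{\theta\}-\{\zeta_3\theta\}-\{\zeta_3^2\theta\}$ has

$$\mathcal L_1=2i\left(2\arctan\frac1{\sqrt2}+\arctan\frac1{2\sqrt2}\right)=\pi i.$$

*The characters $\chi_8,\chi_{12},\chi_{24}$.* In each base, each of these occurs on at most one orbit. On that orbit $|1-1/a|$ takes two different values, according to the sign of the eigenvector. Hence $\mathcal L_1\ne0$ on the eigenvector. As the character is even, $E_\chi=0$.

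*The six remaining characters.* These occur only at level 20. Put $\vartheta_j=\zeta_5^j(-1+i)/2$. Their eigenvectors are

$$\sum_{j=1}^4\psi(j)\bigl([\vartheta_j]\pm[\bar\vartheta_j]\bigr),$$

where $\psi$ is a nontrivial character modulo 5. To three decimals, the numbers $\lambda_j=\operatorname{Li}_1(\vartheta_j)$ are

$$-0.508-0.194i,\quad-0.123-0.666i,\quad1.136-0.352i,\quad0.077+0.748i.$$

Both $\lambda_1-\lambda_4$ and $\lambda_1-\lambda_2-\lambda_3+\lambda_4$ have nonzero real and imaginary parts. So $\mathcal L_1\ne0$ on all six vectors, and the three even characters have $E_\chi=0$.

The numbers $1/\vartheta_j-1$ have norm 5 and are conjugate over $\mathbf Q(i)$, so they generate the same totally ramified prime of $\mathbf Q(\mu_{20})/\mathbf Q(i)$. Their quotients are units, and a unit of a cyclotomic field divided by its complex conjugate is a root of unity. Since $\sum\psi(j)=0$, the three odd vectors lie in $E$. Their characters are $\chi_{-20}$ and the two quartic characters modulo 5. □

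*Proof of Theorem 5.1.* Expand a ladder of length $s$ in $E_\chi$ in the basis of Lemma 5.2. Applying $\mathcal L_1,\dots,\mathcal L_{s-1}$ in turn shows that no shorter basis ladder occurs. Its value is therefore an algebraic multiple of the tabulated constant of weight $s$, and is zero if there is none. By Lemma 5.1, this gives $V_b=\mathbf Q$ for $b\ge5$.

Let $b=2$ or 3. In weights $s\ge2$ only real characters occur. By Lemma 5.1 and Example 2.1, every $\tau$ multiplies both $\mathcal L_s(c_s^\chi)$ and the tabulated constant by $\chi(\tau)$. Their quotient is thus rational. Conversely, each tabulated constant of weight at least 2 lies in $V_b$. This follows from [2] and [6], or from the integer ladders above, which are rational, or become so on multiplication by $\sqrt{-3}$.

In weight 1, let $W$ be the set of numbers $\mathcal L_1(c)/\pi i$ with $c\in E$ rational. It is a Galois-stable $\mathbf Q$-subspace of $\mathbf Q^{\rm ab}$, and $\pi iW\subset V_b$. The rational elements span $E$, by Hilbert's Theorem 90. So the characters occurring in $W$ are exactly those for which the table lists $\pi$. Each character occurs once in $\mathbf Q^{\rm ab}$, by the normal basis theorem, and this determines $W$. For $b=3$ it is $\mathbf Q\sqrt{-3}$. For $b=2$ it is spanned by

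$$i,\quad\sqrt{-2},\quad\sqrt{-3},\quad\sqrt{-5},\quad\zeta_5-\zeta_5^{-1},\quad\zeta_5^2-\zeta_5^{-2}.$$

Finally, the listed constants are linearly independent, by Lemma 2.1(a) and Example 2.1. □

**Corollary 5.1.** *Let $n$ be an integer. There is a BBP formula in some base*

- *for $\zeta(n)$, $n\ge2$, if and only if $n\le5$;*
- *for $\beta(n)$, $n\ge1$, if and only if $n\le3$;*
- *for $\pi^n$, $n\ne0$, if and only if $1\le n\le4$.*

*In each case $|B|$ must be a power of 2, except that $\zeta(2)$ and $\pi^2$ also have formulas with $|B|$ a power of 3.*

*Proof.* Each constant lies in $\mathcal Z$, has weight $n$, and transforms under $\tau$ by $1$ or $\chi_{-4}$. Compare with the basis elements of the same weight and character in Theorem 5.1, recalling that $\beta(1)=\pi/4$ and $\beta(3)=\pi^3/32$. □

**Example 5.1.** The constants $G/\pi$ and $7\zeta(3)/4\pi^2$, whose exponentials are given by infinite products in [11, Examples 5.5 and 5.3], have weight 1 and trivial character. No nonzero element of any $V_b$ has both properties. So neither constant has a BBP formula in any base.

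**Example 5.2.** Taking $b=10$ shows that no irrational element of $\mathcal Z$ has a BBP formula in a base $\pm10^e$, whatever its degree. This applies to $\pi$, $\pi^2$, $G$, and $\zeta(3)$.
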